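\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{pro}[dfn]{Problem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\area{\operatorname{area}}
\def\conv{\operatorname{conv}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\title{Packing, covering, and mixed areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\delta(K)$ and $\vartheta(K)$ be the densities of the densest packing and of the thinnest covering of the plane by congruent copies of a convex disk $K$. We construct convex hexagons with $\delta(K)+\vartheta(K)<2$, and hence with $\delta(K)\vartheta(K)<1$. Thus Kuperberg's set of all pairs $(\delta(K),\vartheta(K))$ lies neither above the line $x+y=2$ nor above the hyperbola $xy=1$.

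For lattice arrangements the answer is the opposite. Using the hyperbolic signature of the area form, we show that the product of the lattice packing and covering densities of every convex disk is at least $1$. This was known for centrally symmetric disks and for quadrilaterals.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\subsection*{Motivation}
A convex disk $K$ that tiles the plane has packing density $\delta(K)=1$ and covering density $\vartheta(K)=1$. For other disks it is natural to compare the waste $1-\delta(K)$ of the best packing with the waste $\vartheta(K)-1$ of the best covering. In the familiar examples covering is the more wasteful of the two. For the circle these numbers are $0.093\ldots$ and $0.209\ldots$

W.~Kuperberg \cite{Kup13} proposed to describe the set $\Omega$ of all pairs $(\delta(K),\vartheta(K))$, as well as its analog for the lattice densities $\delta_L$ and $\vartheta_L$; see also the survey \cite{Zon14}. Two basic questions about these sets are whether
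\begin{equation}
\label{eqn:Questions}
\delta(K)+\vartheta(K)\ge 2,\qquad\text{or at least}\qquad \delta(K)\,\vartheta(K)\ge 1,
\end{equation}
holds for every $K$. For the lattice densities of centrally symmetric disks, the first inequality was proved by Ismailescu \cite{Ism01}. The second one, which implies the first, was proved in the same setting by Ismailescu and Kim \cite{IK14}.

We show that for congruent copies both inequalities are false. Theorem~\ref{thm:Main} provides explicit convex hexagons $K_\eta$ and a constant $\kappa>0$ such that
$$
\vartheta(K_\eta)\le 1+\tfrac{3}{32}\eta,\qquad \delta(K_\eta)\le 1-\left(\tfrac3{32}+\kappa\right)\eta
$$
for all small $\eta>0$. We also show that for lattices both inequalities are true without any symmetry assumption. By Theorem~\ref{thm:Lattice},
$$
\delta_L(K)\,\vartheta_L(K)\ge 1\qquad\text{for every convex disk }K.
$$

\subsection*{Outline of the paper}
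Both results come from one operation. A tile $P\subset K$ gives a covering by copies of $K$. Push the sides of $P$ outwards, keeping their directions, until they support $K$. By Minkowski's inequality the new polygon has area at most $|K|^2/|P|$. If it is again a tile, we obtain a packing whose density is at least the reciprocal of the density of the covering. In Section~\ref{sec:MixedAreas} we carry this out for lattices. There we also prove a weaker inequality for arbitrary arrangements of translates.

A counterexample must therefore be sought near a tile whose tilings resist the pushing of a side. Section~\ref{sec:Tilings} is devoted to a pentagon with this property. Every tiling by this pentagon contains a certain patch of eight tiles near each of its tiles. If one side of the pentagon is pushed outwards and all contacts in the patch are kept, then two tiles that used to meet in a single point overlap.

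In Section~\ref{sec:Packings} we put a thin triangular roof on that side. A compactness and averaging argument turns the overlap into an upper bound for the density of all packings by the resulting hexagon.

\subsection*{Related work}
The inequality $\delta(K)\ge\frac34\vartheta(K)$, which bounds $\Omega$ from the other side, is due to W.~Kuperberg \cite{Kup87}. The inequality $\delta_L\vartheta_L\ge1$ for convex quadrilaterals was obtained by Sriamorn \cite{Sri14}, who computed both densities. For translative coverings by non-symmetric disks see \cite{Jan10,SX15}.

The pentagon that we use belongs to a family found by Marjorie Rice, known as type 13 \cite{Sch78}. For the area as a form of hyperbolic signature on polygons with fixed side directions, see Bavard and Ghys \cite{BG92}.

\section{Mixed areas}
\label{sec:MixedAreas}
\subsection{Disks and densities}
A \emph{convex disk} is a compact convex set $K\subset\R^2$ with non-empty interior. Its area is denoted by $|K|$. A \emph{copy} of $K$ is its image under an isometry, which may reverse the orientation. A \emph{packing} is a family of copies with disjoint interiors, a \emph{covering} is a family of copies whose union is $\R^2$, and a \emph{tiling} is both.

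Densities are measured in large squares. The supremum of the upper densities of packings is $\delta(K)$, and the infimum of the lower densities of coverings is $\vartheta(K)$. If only translates of $K$ are allowed, we write $\delta_T$ and $\vartheta_T$. If the translation vectors have to form a lattice, we write $\delta_L$ and $\vartheta_L$.

We will use two elementary facts.
\begin{itemize}
\item If $P$ tiles the plane, then $P\subset K$ implies $\vartheta(K)\le|K|/|P|$, and $K\subset P$ implies $\delta(K)\ge|K|/|P|$. The same holds for lattice tiles and lattice densities.
\item The number $\delta(K)$ is the supremum of the densities of periodic packings. Indeed, the part of a packing that lies in a large square can be repeated periodically.
\end{itemize}
See \cite{PA95} for more background.

\subsection{The area form}
\subsubsection{Minkowski's inequality}
The \emph{mixed area} of two convex disks is defined by
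$$
|K+L|=|K|+2\area(K,L)+|L|.
$$
It is symmetric, Minkowski additive, monotone and translation invariant in each argument. It satisfies $\area(K,K)=|K|$ and $\area(-K,-L)=\area(K,L)$. If $P$ is a convex polygon with outward unit normals $v_i$ and side lengths $\ell_i$, then
\begin{equation}
\label{eqn:MixedArea}
\area(P,L)=\frac12\sum_i\ell_i\,h_L(v_i),
\end{equation}
where $h_L$ is the support function of $L$. Minkowski's inequality states that
\begin{equation}
\label{eqn:Mink}
\area(K,L)^2\ge|K|\,|L|.
\end{equation}
All of this can be found in \cite[Chapters 5 and 7]{Sch14}.

The mixed area extends to a symmetric bilinear form on the space of differences of support functions. The following well-known form of \eqref{eqn:Mink} says that this bilinear form has exactly one positive square.

\begin{lem}
\label{lem:Signature}
For every convex disk $L$, the mixed area is negative semidefinite on the orthogonal complement of $h_L$.
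\end{lem}
\begin{proof}
It suffices to show that $\area(f,h_L)^2\ge\area(f,f)\,|L|$ for $f=h_{K_1}-h_{K_2}$. By approximation we may assume that $K_1$, $K_2$, $L$ are polygons with the same outward normals. The inequality does not change when $f$ is replaced by $f+th_L$. For large $t$ this is the support function of a polygon, and \eqref{eqn:Mink} applies.
\end{proof}

\subsubsection{Pushing the sides of a polygon}
\begin{dfn}
Let $P$ be a convex polygon with outward unit normals $v_i$, and let $L$ be a convex disk. Put
$$
P^L:=\{x\in\R^2\mid\langle v_i,x\rangle\le h_L(v_i)\text{ for all }i\}.
$$
\end{dfn}

\begin{lem}
\label{lem:Push}
We have $L\subset P^L$ and $|P|\,|P^L|\le\area(P,L)^2$. In particular, if $P\subset K$, then $|P|\,|P^K|\le|K|^2$.
\end{lem}
\begin{proof}
The support functions of $L$ and $P^L$ agree at every $v_i$. Hence $\area(P,P^L)=\area(P,L)$ by \eqref{eqn:MixedArea}, and the first inequality is \eqref{eqn:Mink}. The second one follows from $\area(P,K)\le\area(K,K)$.
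\end{proof}

\subsection{Arrangements of translates}
Put $K_s:=\frac12(K-K)$. Since $K_s-K_s=K-K$, a set of vectors yields a packing by translates of $K$ if and only if it yields a packing by translates of $K_s$. In particular,
\begin{equation}
\label{eqn:Symm}
\delta_L(K)=\frac{|K|}{|K_s|}\,\delta_L(K_s).
\end{equation}

\subsubsection{Lattices}
By a theorem of F\'ary \cite{Far50}, every convex disk satisfies $\vartheta_L(K)=|K|/|H|$, where $H$ is a centrally symmetric hexagon of the largest area contained in $K$. Here and below a parallelogram counts as a degenerate hexagon.

\begin{thm}
\label{thm:Lattice}
For every convex disk $K$ we have $\delta_L(K)\,\vartheta_L(K)\ge1$.
\end{thm}
\begin{proof}
Let $H\subset K$ be F\'ary's hexagon. As $-H$ is a translate of $H$, we have $\area(H,-K)=\area(H,K)$, and therefore
$$
\area(H,K_s)=\area(H,K)\le|K|.
$$
By Lemma~\ref{lem:Push}, the polygon $H^{K_s}$ has area at most $|K|^2/|H|$. It is a centrally symmetric hexagon, hence a lattice tile, and it contains $K_s$. With \eqref{eqn:Symm} we obtain
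\[
\delta_L(K)\ge\frac{|K|}{|H^{K_s}|}\ge\frac{|H|}{|K|}=\frac1{\vartheta_L(K)}.\qedhere
\]
\end{proof}

\subsubsection{Arbitrary translates}
The cells of a non-lattice covering need not be centrally symmetric. The next lemma is a partial substitute for symmetry.

\begin{lem}
\label{lem:Three}
Any two convex disks $P$ and $K$ satisfy
$$
\area(P,K)\,\area(P,-K)\ge|P|\,|K_s|.
$$
\end{lem}
\begin{proof}
Write $h_{\pm K}=s\pm o$, where $s=h_{K_s}$. From $|K|=|-K|$ we get $\area(s,o)=0$ and $-\area(o,o)=|K_s|-|K|\le|K_s|$. Write $h_P=\lambda s+f$ with $\area(s,f)=0$. By Lemma~\ref{lem:Signature}, the Cauchy--Schwarz inequality applies to $f$ and $o$. It gives
$$
\area(h_P,o)^2=\area(f,o)^2\le-|K_s|\area(f,f)=\area(h_P,s)^2-|P|\,|K_s|.
$$
It remains to note that $\area(h_P,s)^2-\area(h_P,o)^2=\area(P,K)\area(P,-K)$.
\end{proof}

\begin{thm}
\label{thm:Transl}
For every convex disk $K$ we have $\vartheta_T(K)\ge|K_s|/|K|$. Consequently, $\delta_T(K)\,\vartheta_T(K)\ge\delta_L(K_s)$.
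\end{thm}
\begin{proof}
Let $N$ translates of $K$ cover a square $Q$. Then $Q$ can be dissected into at most $N$ convex polygons $P_i$, each contained in a translate of $K$; see \cite{BR52} and \cite[Chapter 3]{PA95}. In particular, $\area(P_i,K)\le|K|$.

The function $h_K-h_{-K}$ is odd. Hence, in the sum of the differences $\area(P_i,K)-\area(P_i,-K)$ computed by \eqref{eqn:MixedArea}, the contributions of the inner edges cancel, and so do those of the opposite sides of $Q$. By Lemma~\ref{lem:Three},
$$
|Q|\,|K_s|\le|K|\sum_i\area(P_i,-K)=|K|\sum_i\area(P_i,K)\le N|K|^2.
$$
Letting $Q$ grow proves the first inequality. The second follows from $\delta_T\ge\delta_L$ and \eqref{eqn:Symm}.
\end{proof}

\subsection{Examples}
\subsubsection{Triangles}
If $K$ is a triangle, then $K_s$ is a hexagon of area $\frac32|K|$, so that $\delta_L(K)=\frac23$. The points that trisect the sides of $K$ span a centrally symmetric hexagon of area $\frac23|K|$. Thus Theorem~\ref{thm:Lattice} holds with equality, as it does for centrally symmetric hexagons. Theorem~\ref{thm:Transl} gives $\vartheta_T(K)=\frac32$, which is the theorem of Januszewski \cite{Jan10}.

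\subsubsection{A tile with a roof}
Let $P$ be a convex polygon that tiles the plane. Attach an isosceles triangle of a small height $\eta$ to a side of length $\ell$, and call the resulting disk $K$. Then
$$
|K|=|P|+\tfrac12\ell\eta,\qquad|P^K|=|P|+\ell\eta+O(\eta^2).
$$
Hence the inequality $|P|\,|P^K|\le|K|^2$ is sharp to the first order in $\eta$.

If $P$ is a quadrilateral, then so is $P^K$. All quadrilaterals tile, and we get $\delta(K)\ge|P|/|K|$. In general this argument has no room to spare: it breaks down as soon as the pushed tile can only be packed with a waste of order $\eta$.

\subsubsection{A pentagon}
\label{sec:Pentagon}
Let $T$ be the pentagon with the vertices
$$
A=(9,0),\quad B=(0,0),\quad C=(0,1),\quad D=(8,7),\quad E=(12,4).
$$
Its area is $48$, and its side lengths are
$$
AB=9,\quad BC=1,\quad CD=10,\quad DE=EA=5.
$$
The angles at $B$ and $E$ are right. With $\phi=\arctan\frac34$, the angles at $A$ and $C$ equal $\alpha:=\frac\pi2+\phi\approx126.9^\circ$, and the angle at $D$ equals $\beta:=\pi-2\phi\approx106.3^\circ$. A tiling by $T$ is described in Appendix~\ref{sec:App}.

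For small $\eta>0$ consider the convex hexagon
\begin{equation}
\label{eqn:Keta}
K_\eta:=\conv\left(T\cup\{(\tfrac92,-\eta)\}\right).
\end{equation}
It consists of $T$ and a roof of area $\frac92\eta$ on the side $AB$. Since $T$ tiles, we have
\begin{equation}
\label{eqn:Cover}
\vartheta(K_\eta)\le\frac{48+\frac92\eta}{48}=1+\frac3{32}\eta.
\end{equation}

\section{Tilings by the pentagon}
\label{sec:Tilings}
In this section we fix an arbitrary tiling by copies of $T$. It need not be edge-to-edge. The vertices of every tile inherit the names $A,\ldots,E$. For a tile $X$, denote by $X'$ its mirror image in the side $AB$, and by $X''$ its mirror image in the side $BC$.

\subsection{Nodes}
A \emph{node} is a point that is a vertex of some tile. The tiles containing a node have there angles from the set $\{\frac\pi2,\beta,\alpha,\pi\}$, and these add up to $2\pi$. This leaves three kinds of nodes:
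\begin{itemize}
\item \emph{obtuse nodes}, with the angles $\alpha,\alpha,\beta$;
\item \emph{crossings}, with four right angles;
\item \emph{junctions}, with the angles $\frac\pi2,\frac\pi2,\pi$.
\end{itemize}
In particular, the vertices $A$, $C$, $D$ of every tile are obtuse nodes, and an obtuse node never lies in the interior of a side.

\begin{lem}
\label{lem:Right}
Suppose that two tiles have adjacent right angles at a node. Then they have a whole side in common. Either the node is the vertex $E$ of both tiles, or it is the vertex $B$ of both and the tiles are mirror images in their common side.
\end{lem}
\begin{proof}
Two sides start from the node along the same ray. Each of them ends at an obtuse node, so neither is longer than the other. The rest follows because the sides at $B$ have lengths $9$ and $1$, while both sides at $E$ have length $5$.
\end{proof}

\begin{lem}
\label{lem:Junction}
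Every junction is the vertex $E$ of two tiles and the midpoint of the side $CD$ of the third.
\end{lem}
\begin{proof}
Let $p$ be a junction. The two tiles with a right angle at $p$ have one side in common, and their other sides at $p$ form a segment $I(p)$. By Lemma~\ref{lem:Right}, $p$ is its midpoint. The endpoints of $I(p)$ are obtuse nodes, and there are no obtuse nodes in its interior.

Let $J$ be the side of the third tile that passes through $p$. It has no obtuse nodes in its interior, so $J\subset I(p)$. Suppose that an endpoint $q$ of $J$ is interior to $I(p)$. Since $q\ne p$, the node $q$ lies in the interior of one of the two sides that form $I(p)$. Hence $q$ is a junction, and $I(q)$ lies on the same line as $I(p)$. Both segments join the two obtuse nodes on this line that are next to $q$. Thus they coincide, and so do their midpoints $p$ and $q$, a contradiction.

Therefore $J=I(p)$. The only side with two obtuse ends is $CD$. So the halves of $I(p)$ have length $5$, and the right angles at $p$ are the angles at $E$.
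\end{proof}

\begin{cor}
\label{cor:Mirror}
For every tile $X$, the mirror images $X'$ and $X''$ are tiles. Every obtuse node is the vertex $D$ of one tile, and it is either the vertex $A$ of two tiles $X,X'$ or the vertex $C$ of two tiles $X,X''$.
\end{cor}
Indeed, by Lemma~\ref{lem:Junction} the vertex $B$ of $X$ is a crossing, and Lemma~\ref{lem:Right} applies to both neighbors of $X$ at this crossing.

\subsection{Chains of tiles}
Call a tile \emph{special} if its vertex $D$ is the vertex $A$ of two other tiles. By Corollary~\ref{cor:Mirror}, every tile touches a special tile at its vertex $A$.

Let $X$ be special. The sides $AE$ of the two other tiles at its vertex $D$ run along the sides $DC$ and $DE$ of $X$. The tile $Y$ whose side $AE$ runs along $DC$ is called the \emph{successor} of $X$. The second tile is $Y'$, and its side $AE$ coincides with the side $DE$ of $X$.

\begin{lem}
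\label{lem:Chain}
The successor of a special tile is special. Let $X_0$ be special, and let $X_{k+1}$ be the successor of $X_k$ for $k\ge0$. Then the following holds for all $k\ge 0$.
\begin{enumerate}
\item The side $DC$ of $X_k$ consists of the side $AE$ of $X_{k+1}$ followed by the side $ED$ of $X'_{k+2}$.
\item The tiles $X_{k+1}$ and $X'_{k+2}$ have a common side, which is orthogonal to the side $DC$ of $X_k$.
\item The tiles $X'_{k+2}$ and $X''_k$ have the side $CD$ in common.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to consider $k=0$. The vertex $E$ of $X_1$ is the midpoint of the side $DC$ of $X_0$, hence a junction. Let $Y$ be the second tile with the vertex $E$ at this junction. One of its sides covers the other half of $DC$ and ends at the vertex $C$ of $X_0$. By Corollary~\ref{cor:Mirror} this node is not the vertex $A$ of any tile, so the side in question is $ED$.

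Consequently, the side $EA$ of $Y$ is the one that coincides with the side $ED$ of $X_1$. This shows that $X_1$ is special and that $Y=X_2'$, which proves (1) and (2).

The tiles at the vertex $C$ of $X_0$ are $X_0$, $X_0''$, and $Y$. The first two share the side $CB$, and the side $DE$ of $Y$ runs along $X_0$. Hence the side $DC$ of $Y$ runs along the side $CD$ of $X_0''$. This proves (3).
\end{proof}

The eight tiles
\begin{equation}
\label{eqn:Eight}
X_0,\ X_1,\ X_2,\ X_3,\ X_2',\ X_3',\ X_4',\ X_2''
\end{equation}
are shown on Figure~\ref{fig:Patch}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.27]
\draw (17,-8)--(8,-8)--(8,-7)--(16,-1)--(20,-4)--cycle;
\draw (16,-1)--(16,8)--(15,8)--(9,0)--(12,-4)--cycle;
\draw (9,0)--(0,0)--(0,1)--(8,7)--(12,4)--cycle;
\draw (8,7)--(8,16)--(7,16)--(1,8)--(4,4)--cycle;
\draw[fill=gray!20] (9,0)--(0,0)--(0,-1)--(8,-7)--(12,-4)--cycle;
\draw (8,7)--(8,16)--(9,16)--(15,8)--(12,4)--cycle;
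\draw (1,8)--(-8,8)--(-8,7)--(0,1)--(4,4)--cycle;
\draw[fill=gray!20] (-9,0)--(0,0)--(0,1)--(-8,7)--(-12,4)--cycle;
\draw[line width=2pt] (0,0)--(9,0);
\draw[line width=2pt] (8,7)--(8,16);
\node at (15,-5.2) {$X_0$};
\node at (13.3,1) {$X_1$};
\node at (7,2.8) {$X_2$};
\node at (5.3,9) {$X_3$};
\node at (7,-2.8) {$X_2'$};
\node at (10.9,9) {$X_3'$};
\node at (-1,5.2) {$X_4'$};
\node at (-7,2.8) {$X_2''$};
\end{tikzpicture}
\caption{A patch that occurs in every tiling by $T$. Opening equal gaps along the bold sides, while keeping the other contacts, makes the shaded tiles overlap.}
\label{fig:Patch}
\end{figure}

\subsection{Parallel displacements}
We now translate every tile $X$ by a vector $t(X)$ so as to make room for the roofs. If $X$ and $Y$ share a segment, let $\nu_{XY}$ be the unit normal to this segment that points from $Y$ into $X$. A gap of width $2\eta$ is needed along the sides $AB$, and no gap is wanted elsewhere:
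\begin{equation}
\label{eqn:System}
\langle t(X)-t(Y),\nu_{XY}\rangle=
\begin{cases}
2\eta,&\text{if }Y=X',\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}
\label{lem:Linear}
Choose coordinates in which $X_2=T$. If \eqref{eqn:System} holds for all pairs of tiles from \eqref{eqn:Eight} that share a segment, then
\begin{equation}
\label{eqn:Overlap}
t(X_2'')-t(X_2')=\left(\tfrac32\eta,\,-\eta\right).
\end{equation}
If \eqref{eqn:System} holds only up to errors of size at most $\sigma$, then \eqref{eqn:Overlap} holds up to $O(\sigma)$, with an absolute constant.
\end{lem}
\begin{proof}
Let $d_k$ be the unit vector directed from $D$ to $C$ in $X_k$. By Lemma~\ref{lem:Chain}(1), for $k=0,1,2$ the vectors $t(X_{k+1})-t(X_k)$ and $t(X'_{k+2})-t(X_k)$ are parallel to $d_k$. By Lemma~\ref{lem:Chain}(2), their difference is orthogonal to $d_k$. Hence
$$
t(X'_{k+2})=t(X_{k+1}),\qquad k=0,1,2.
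$$

For $k=1,2$ it follows that $t(X_{k+1})-t(X'_{k+1})=t(X_{k+1})-t(X_k)$, a multiple of $d_k$. In the tile $X_{k+1}$ the vector $d_k$ is directed from $A$ to $E$, so its scalar product with the inner unit normal to $AB$ is $\frac45$. The first case of \eqref{eqn:System} now yields
$$
t(X_{k+1})-t(X_k)=\tfrac52\eta\,d_k,\qquad k=1,2.
$$
In our coordinates $d_1=(\frac35,\frac45)$ and $d_2=(-\frac45,-\frac35)$. Therefore
$$
t(X_2)-t(X_2')=\left(\tfrac32\eta,\,2\eta\right),\qquad t(X_4')-t(X_2)=\left(-2\eta,\,-\tfrac32\eta\right).
$$

The common side of $X_2$ and $X_2''$ is vertical, so $t(X_2)-t(X_2'')=(0,y)$ for some $y$. By Lemma~\ref{lem:Chain}(3), the vector
$$
t(X_4')-t(X_2'')=\left(-2\eta,\,y-\tfrac32\eta\right)
$$
is parallel to the side $CD$ of $X_2''$, that is to $(-4,3)$. Thus $y=3\eta$, and \eqref{eqn:Overlap} follows.

Each step was a linear operation with fixed coefficients, which implies the last statement.
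\end{proof}

\section{Packings}
\label{sec:Packings}
\subsection{The example, continued}
\begin{thm}
\label{thm:Main}
There is $\kappa>0$ such that for all sufficiently small $\eta>0$ the hexagon \eqref{eqn:Keta} satisfies
$$
\delta(K_\eta)\le1-\left(\tfrac3{32}+\kappa\right)\eta.
$$
Consequently, $\delta(K_\eta)+\vartheta(K_\eta)<2$ and $\delta(K_\eta)\,\vartheta(K_\eta)<1$.
\end{thm}
The second statement follows from the first by \eqref{eqn:Cover} and the inequality between the arithmetic and geometric means. The first statement is proved in Section~\ref{sec:Proof}.

Each copy of $K_\eta$ consists of a roof and a copy of $T$, which we call its \emph{core}. The cores of a packing by $K_\eta$ form a packing by $T$.

\subsection{Packings that are close to a tiling}
\subsubsection{Regular members}
The diameter of $T$ is less than $13$. The distances $100$, $200$, $300$ below are merely large enough for our purpose.

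\begin{dfn}
\label{dfn:Regular}
A member $S$ of a packing by copies of $T$ is called \emph{$\epsilon$-regular} if there is a tiling by copies of $T$ that contains $S$, and an injective map $X\mapsto\hat X$ from the tiles at distance at most $300$ from $S$ to the members of the packing, such that
\begin{enumerate}
\item $\hat S=S$, and the corresponding vertices of $X$ and $\hat X$ are at most $\epsilon$ apart;
\item every member at distance at most $200$ from $S$ is of the form $\hat X$.
\end{enumerate}
\end{dfn}

\begin{lem}
\label{lem:Compact}
For every $\epsilon>0$ there is $n$ with the following property. If a packing by copies of $T$ leaves an area of less than $1/n$ uncovered in the $n$-neighborhood of a member $S$, then $S$ is $\epsilon$-regular.
\end{lem}
\begin{proof}
Otherwise take a counterexample for every $n$, and move it so that $S=T$. The number of members that meet a given bounded set is bounded. Hence a subsequence of the packings converges, member by member on bounded sets, to a packing that contains $T$. The limit is locally finite and leaves no area uncovered, so it is a tiling. But then $S$ is $\epsilon$-regular in all sufficiently late terms of the subsequence.
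\end{proof}

\subsubsection{The area of a gap}
Let $0<\eta\le\epsilon$ and $\rho:=\sqrt\epsilon$. Asymptotic notation refers to $\epsilon\to0$ and is uniform in all other data.

Consider a packing by copies of $K_\eta$. For two different cores $S_1$ and $S_2$, take the set of uncovered points whose distance to the corresponding two copies of $K_\eta$ is less than $\rho$, and whose distance to every other copy is at least $\rho$. Denote the area of this set by $w(S_1,S_2)$. The sets that belong to different unordered pairs are disjoint.

Let $S$ be an $\epsilon$-regular core. In the tiling from Definition~\ref{dfn:Regular}, let $X$ be a tile at distance at most $100$ from $S$, and let $Y$ be a tile such that $X\cap Y$ is a segment of length $\ell\ge1$. Choose coordinates in which this segment is $[0,\ell]\times\{0\}$ and $X$ lies above it. The corresponding sides of $\hat X$ and $\hat Y$ lie on the graphs of affine functions $f_X$ and $f_Y$. Put
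$$
f_{XY}:=f_X-f_Y.
$$

\begin{lem}
\label{lem:Gap}
For small $\epsilon$ the following holds.
\begin{enumerate}
\item If $Y\ne X'$, then $|f_{XY}|=O(w(\hat X,\hat Y))$ on $[0,\ell]$.
\item If $Y=X'$, then
$$
f_{XY}(\tfrac92)\ge2\eta-o(\eta)\quad\text{and}\quad w(\hat X,\hat Y)\ge(9-4\rho)\,f_{XY}(\tfrac92)-9\eta.
$$
In particular, $w(\hat X,\hat Y)\ge9\eta-o(\eta)$.
\end{enumerate}
This remains true if the packing is rotated about a point of $S$ by an angle $O(\epsilon)$ while the tiling is kept fixed.
\end{lem}
\begin{proof}
We only use that the copies of $K_\eta$ near $S$ are within $O(\epsilon)$ of the corresponding tiles, which accounts for the last statement.

Since $T$ has no acute angles, the rectangle $[0,\ell]\times[-h,h]$ lies in $X\cup Y$ for an absolute constant $h>0$. Let $I:=[2\rho,\ell-2\rho]$, and note that $\epsilon=o(\rho)$. A point $(x,y)$ with $x\in I$ and $y=O(\epsilon)$ is closer than $\rho$ to the copies with the cores $\hat X$ and $\hat Y$, and farther than $\rho$ from all other copies. Over $I$, the lower boundary of the first of these two copies and the upper boundary of the second are graphs of functions of size $O(\epsilon)$. The first graph is nowhere below the second, because the copies do not overlap. Hence $w(\hat X,\hat Y)$ is at least the area between the two graphs.

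If $Y\ne X'$, then by Corollary~\ref{cor:Mirror} the segment lies on the side $AB$ of neither tile. The two graphs are those of $f_X$ and $f_Y$. So the affine function $f_{XY}$ is non-negative on $I$, and its integral over $I$ is at most $w(\hat X,\hat Y)$. This implies (1).

If $Y=X'$, then $\ell=9$, and the two graphs are those of $f_X-r_X$ and $f_Y+r_Y$. Here $r_X$ and $r_Y$ are the lengths of the vertical sections of the two roofs. Each of these functions has integral at most $\frac92\eta$, and takes the value $\eta+o(\eta)$ at the midpoint $\frac92$ of $I$. Evaluating the non-negative function $f_{XY}-r_X-r_Y$ at $\frac92$, and integrating it over $I$, gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}
\label{sec:Proof}
Suppose that no such $\kappa$ exists. Then along a sequence $\eta\to0$ there are periodic packings by copies of $K_\eta$ of density at least $1-\frac3{32}\eta-o(\eta)$. Let $N$ be the number of copies and $W$ the uncovered area per period. The density equals $N|K_\eta|/(N|K_\eta|+W)$, and $|K_\eta|\to48$. Hence
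\begin{equation}
\label{eqn:Waste}
\frac WN\le\frac92\eta+o(\eta).
\end{equation}
All averages and proportions below are taken over the $N$ cores of one period.

\subsubsection{Most cores are regular}
The cores leave an area of $W+\frac92\eta N=O(\eta)N$ per period uncovered. For a fixed $n$, every point lies in the $n$-neighborhoods of a bounded number of cores. Hence the area that the cores leave uncovered in the $n$-neighborhood of a core is $O(\eta)$ on average.

By Markov's inequality and Lemma~\ref{lem:Compact}, for every fixed $\epsilon>0$ the proportion of $\epsilon$-regular cores tends to $1$. This remains true if $\epsilon=\epsilon(\eta)$ tends to $0$ slowly enough. Fix such a function with $\epsilon\ge\eta$.

\subsubsection{A place without extra waste}
For a core $S$ put
$$
w(S):=\sum_{S_1\ne S}w(S,S_1),\qquad e(S):=\max\{w(S)-9\eta,\,0\}.
$$
The average of $w(S)$ is at most $2W/N$, hence at most $9\eta+o(\eta)$ by \eqref{eqn:Waste}. By Lemma~\ref{lem:Gap}(2), every regular core satisfies $w(S)\ge9\eta-o(\eta)$. The other cores satisfy $w(S)\ge0$, and their proportion is $o(1)$. So the negative part of $w(S)-9\eta$ has average $o(\eta)$, and it follows that the positive part $e(S)$ has average $o(\eta)$ as well.

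Let $e^*(S)$ be the sum of $e(S_1)$ over all cores $S_1$ at distance at most $200$ from $S$. Each $S_1$ enters a bounded number of these sums, so $e^*(S)$ has average $o(\eta)$. At least half of the cores are regular. We can therefore choose in each packing an $\epsilon$-regular core $S$ with $e^*(S)=o(\eta)$.

Consider the tiling associated with $S$, and a tile $X$ at distance at most $100$ from $S$. We have $w(\hat X)\le9\eta+o(\eta)$. By Lemma~\ref{lem:Gap}(2), the neighbor $X'$ alone contributes at least $9\eta-o(\eta)$ to this sum. So it contributes $9\eta+o(\eta)$, and every other neighbor contributes $o(\eta)$. Lemma~\ref{lem:Gap} now gives
\begin{equation}
\label{eqn:Tight}
f_{XX'}(\tfrac92)=2\eta+o(\eta),\qquad f_{XY}=o(\eta)\ \text{ on }[0,\ell]\ \text{ for }Y\ne X'.
\end{equation}

\subsubsection{The overlap}
Let $X_0$ be the special tile at the vertex $A$ of $S$, and consider the eight tiles \eqref{eqn:Eight}. They lie within distance $100$ of $S$, and the segments that they share have length at least $1$. For each of them we have $\hat X=m_X(X)$, where $m_X$ is an orientation-preserving isometry with a rotation angle $\omega_X=O(\epsilon)$.

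If $X$ and $Y\ne X'$ share a segment, then by \eqref{eqn:Tight} the slope of $f_{XY}$ is $o(\eta)$. This means that $\omega_X-\omega_Y=o(\eta)$. By Lemma~\ref{lem:Chain}, contacts of this kind connect all eight tiles. After rotating the packing about a point of $S$ by the angle $-\omega_{X_0}$, we may thus assume that all $\omega_X$ are $o(\eta)$. The rotation does not change the areas $w$, so \eqref{eqn:Tight} remains valid by the last statement of Lemma~\ref{lem:Gap}.

Choose coordinates in which $X_2=T$. On bounded sets we now have
$$
m_X(p)=p+t(X)+o(\eta)
$$
for some vectors $t(X)=O(\epsilon)$. Therefore $f_{XY}=\langle t(X)-t(Y),\nu_{XY}\rangle+o(\eta)$, and \eqref{eqn:Tight} says that the equations \eqref{eqn:System} hold up to $o(\eta)$. By Lemma~\ref{lem:Linear}, the point $p:=\frac12\left(t(X_2'')+t(X_2')\right)$ satisfies
$$
m_{X_2''}^{-1}(p)=\left(-\tfrac34\eta,\,\tfrac12\eta\right)+o(\eta),\qquad
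m_{X_2'}^{-1}(p)=\left(\tfrac34\eta,\,-\tfrac12\eta\right)+o(\eta).
$$
Near the origin, the tile $X_2''$ coincides with the quadrant $\{x\le0,\ y\ge0\}$, and the tile $X_2'$ with the quadrant $\{x\ge0,\ y\le0\}$. Hence for small $\eta$ the point $p$ is interior to two different cores. This is impossible in a packing, and Theorem~\ref{thm:Main} is proved. \qed

\begin{cor}
The convex disks with $\delta(K)+\vartheta(K)<2$ form a non-empty open set in the Hausdorff metric. In particular, some of them are smooth and strictly convex.
\end{cor}
Indeed, if the origin is interior to $K$, then every disk close to $K$ lies between $\lambda^{-1}K$ and $\lambda K$ for some $\lambda>1$ close to $1$. Hence $\delta$ and $\vartheta$ are continuous.

\subsection{Questions}
Theorems~\ref{thm:Lattice} and~\ref{thm:Main} decide \eqref{eqn:Questions} for lattices and for congruent copies. They do not decide the intermediate case of translates.

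\begin{pro}
Is $\delta_T(K)\,\vartheta_T(K)\ge1$ for every convex disk $K$?
\end{pro}
By Theorem~\ref{thm:Transl}, this is true if $K-K$ is a hexagon. By Theorem~\ref{thm:Lattice}, it is true whenever $\vartheta_T(K)=\vartheta_L(K)$. That equality is conjectured for all convex disks, and it is known for centrally symmetric and for quarter-convex ones; see \cite{SX15}.

Our hexagons are far from being centrally symmetric.

\begin{pro}
Is there a centrally symmetric convex disk with $\delta(K)\,\vartheta(K)<1$?
\end{pro}

Finally, the proof of Theorem~\ref{thm:Main} gives no value for $\kappa$. It shows only that the following quantity exceeds $1$.

\begin{pro}
Find the supremum of $\dfrac{1-\delta(K)}{\vartheta(K)-1}$ over all convex disks that do not tile the plane.
\end{pro}

\begin{appendix}
\section{A tiling by the pentagon}
\label{sec:App}
The pentagon $T$ tiles the plane because it is of Rice's type \cite{Sch78}. For completeness we check this in coordinates.

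\subsection{A strip}
The pentagon $T$ and its images under the reflections in the coordinate axes and in the origin tile a dodecagon $Z$ with the vertices
$$
(\pm9,0),\quad(\pm12,\pm4),\quad(\pm8,\pm7),\quad(0,\pm1).
$$
Its boundary consists of the polygonal arcs
\begin{align*}
\Gamma_0&\colon\ (4,4),\ (8,7),\ (12,4),\ (9,0),\ (12,-4),\\
\Sigma&\colon\ (4,4),\ (0,1),\ (-8,7),\ (-12,4),
\end{align*}
and of $-\Gamma_0$ and $-\Sigma$. With $u:=(8,-8)$ we have $-\Sigma=\Sigma+u$.

The set $\Gamma:=\Gamma_0+\Z u$ is an infinite polygonal line. Along it $x-y$ is strictly increasing, and $8\le x+y\le16$. Along $\Sigma$ the function $x+y$ is strictly decreasing from $8$ to $-8$. Hence the arcs $\Sigma+ku$, $k\in\Z$, are disjoint, and they cut the strip $U$ between $-\Gamma$ and $\Gamma$ into the dodecagons $Z+ku$.

\subsection{Filling the plane with strips}
The glide reflection $g(x,y):=(16-y,\,8-x)$ satisfies $g^2(p)=p+u$. It sends the vertices of $\Gamma_0$ to
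$$
(12,4),\ (9,0),\ (12,-4),\ (16,-1),\ (20,-4),
$$
which are consecutive vertices of $\Gamma$. So $g$ maps $\Gamma$ to itself, and it exchanges the two sides of $\Gamma$.

The map $p\mapsto g(-g^{-1}(p))$ is the reflection in the point $g(0)=(16,8)$. Therefore $g(-\Gamma)=-\Gamma+(32,16)$. Thus $U$ and $g(U)$ tile the strip between $-\Gamma$ and $-\Gamma+(32,16)$, and the translates of this strip by the integer multiples of $(32,16)$ tile the plane.
\end{appendix}

\begin{thebibliography}{Kup87}

\bibitem[BG92]{BG92}
C.~Bavard and \'E.~Ghys, \emph{Polygones du plan et poly\`edres hyperboliques}, Geom. Dedicata \textbf{43} (1992), 207--224.

\bibitem[BR52]{BR52}
R.~P. Bambah and C.~A. Rogers, \emph{Covering the plane with convex sets}, J. London Math. Soc. \textbf{27} (1952), 304--314.

\bibitem[F\'ar50]{Far50}
I.~F\'ary, \emph{Sur la densit\'e des r\'eseaux de domaines convexes}, Bull. Soc. Math. France \textbf{78} (1950), 152--161.

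\bibitem[IK14]{IK14}
D.~Ismailescu and B.~Kim, \emph{Packing and covering with centrally symmetric convex disks}, Discrete Comput. Geom. \textbf{51} (2014), 495--508.

\bibitem[Ism01]{Ism01}
D.~Ismailescu, \emph{Inequalities between lattice packing and covering densities of centrally symmetric plane convex bodies}, Discrete Comput. Geom. \textbf{25} (2001), 365--388.

\bibitem[Jan10]{Jan10}
J.~Januszewski, \emph{Covering the plane with translates of a triangle}, Discrete Comput. Geom. \textbf{43} (2010), 167--178.

\bibitem[Kup87]{Kup87}
W.~Kuperberg, \emph{An inequality linking packing and covering densities of plane convex bodies}, Geom. Dedicata \textbf{23} (1987), 59--66.

\bibitem[Kup13]{Kup13}
W.~Kuperberg, \emph{The set of packing and covering densities of convex disks}, Discrete Comput. Geom. \textbf{50} (2013), 1072--1084; arXiv:1309.0281.

\bibitem[PA95]{PA95}
J.~Pach and P.~K. Agarwal, \emph{Combinatorial geometry}, Wiley, New York, 1995.

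\bibitem[Sch78]{Sch78}
D.~Schattschneider, \emph{Tiling the plane with congruent pentagons}, Math. Mag. \textbf{51} (1978), 29--44.

\bibitem[Sch14]{Sch14}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem[Sri14]{Sri14}
K.~Sriamorn, \emph{On the lattice packings and coverings of the plane with convex quadrilaterals}, preprint, 2014.

\bibitem[SX15]{SX15}
K.~Sriamorn and F.~Xue, \emph{On the covering densities of quarter-convex disks}, Discrete Comput. Geom. \textbf{54} (2015), 246--258; arXiv:1411.4409.

\bibitem[Zon14]{Zon14}
C.~Zong, \emph{Packing, covering and tiling in two-dimensional spaces}, Expo. Math. \textbf{32} (2014), 297--364.

\end{thebibliography}

\end{document}
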